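\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\diam}{\operatorname{diam}}

\title[Analytic and generic cw-expansive diffeomorphisms]{Analytic and $C^1$-generic continuum-wise expansive surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 37D20; Secondary 37C20}
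\keywords{Continuum-wise expansiveness, generic diffeomorphisms, analytic diffeomorphisms}

\begin{abstract}
We give a short proof of a theorem of Artigue, Carvalho and Cueto: in some open set of $C^1$ diffeomorphisms of the bitorus, a generic element is continuum-wise expansive and no element is expansive. No local perturbation is needed, because every real-analytic Axiom A surface diffeomorphism without sinks or sources turns out to be continuum-wise expansive.
\end{abstract}

\maketitle

\section{Introduction}

Expansiveness is one of the basic topological consequences of hyperbolicity, and it is natural to ask how much hyperbolicity can be recovered from it. Ricardo Ma\~n\'e \cite{Ma75} showed that a diffeomorphism is $C^1$-robustly expansive exactly when it is quasi-Anosov, which on a surface means Anosov. On surfaces the property is rigid even without differentiability: by the work of Koichi Hiraide \cite{Hi} and Jorge Lewowicz \cite{Le}, an expansive homeomorphism is conjugate to an Anosov or a pseudo-Anosov map.

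Hisao Kato \cite{Ka1} introduced the weaker notion of \emph{continuum-wise expansiveness} (cw-expansiveness), in which only non-trivial continua are required to grow under iteration. Kazuhiro Sakai \cite{Sa} found that its $C^1$-robust version is again the quasi-Anosov property, and Manseob Lee \cite{Lee} showed that $C^1$-generically it implies Axiom A and the absence of cycles. In higher regularity there is more room. Alfonso Artigue \cite{Ar} proved that a bound on the order of the tangencies between stable and unstable curves of a hyperbolic surface diffeomorphism bounds the number of orbits that can stay close to a given one. He deduced that an example on the bitorus, taken from his work with Maria Jos\'e Pacifico and Jos\'e Vieitez \cite{APV}, is $C^2$-robustly cw-expansive. Our first result is an analytic counterpart of his criterion, with no hypothesis on the tangencies. Throughout, \emph{analytic} means real-analytic.

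\begin{theoremm}\label{thm:analytic}
Let $M\subset\R^N$ be a closed analytic surface and let $f$ be an analytic Axiom A diffeomorphism of $M$ without sinks or sources. Then $f$ is cw-expansive, and every expansivity constant of $f|_{\Omega(f)}$ is a cw-expansivity constant of $f$.
\end{theoremm}

The purpose of this article is to derive from it the following theorem, which is the main result of Alfonso Artigue, Bernardo Carvalho and Jos\'e Cueto in \cite{ACC}.

\begin{theoremm}\label{thm:main}
Let $M$ be the bitorus. There are a non-empty open set $\SU\subset\diff^1(M)$ and a residual subset $\SR$ of $\SU$ such that all the diffeomorphisms in $\SR$ are cw-expansive, with a common constant, and none of them is expansive.
\end{theoremm}

As in \cite{ACC}, we work near the example of \cite{APV}, write $\SR$ as a countable intersection of open sets, and exclude expansiveness by the theorem of Hiraide and Lewowicz. The difficulty lies in the density of these open sets. In \cite{ACC} it is obtained by locating the tangencies of all nearby diffeomorphisms, covering them with thin rectangles, and bending the unstable curves in each rectangle until their curvature exceeds that of the stable curves. Here all of this is replaced by the Weierstrass approximation theorem, since by Theorem \ref{thm:analytic} \emph{any} analytic approximation will do.

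The reason behind Theorem \ref{thm:analytic} is the identity theorem. An analytic stable curve and an analytic unstable curve with uncountably many common points coincide along their whole length, and this contradicts hyperbolicity. Analytic continuation is a familiar way of excluding saddle connections, see Shigehiro Ushiki \cite{Us}. The analyticity of stable manifolds is also classical, but we include its proof.

\section{Analytic cw-expansive surface diffeomorphisms}

We first fix the terminology and state the facts of hyperbolic theory that we use, and then prove Theorem \ref{thm:analytic}. By a theorem of Whitney \cite{Wh}, every closed smooth surface is diffeomorphic to an analytic submanifold of some $\R^N$. So we assume from now on that $M$ is a closed connected analytic surface in $\R^N$. The induced Riemannian norm $\|\cdot\|$ is analytic, and $d$ denotes its distance. Let $f\in\diff^1(M)$, with non-wandering set $\Omega(f)$.

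\begin{definition}[Stable and unstable sets]
For $x\in M$ and $c>0$ put
\begin{align*}
W^s_c(x)&=\{y\in M: d(f^n(x),f^n(y))\le c\text{ for all }n\ge0\},\\
W^s(x)&=\{y\in M: d(f^n(x),f^n(y))\to0\text{ as }n\to+\infty\}.
\end{align*}
The sets $W^u_c(x)$ and $W^u(x)$ are obtained by replacing $f$ with $f^{-1}$. The \emph{dynamical ball} of $x$ is $\Gamma_c(x)=W^s_c(x)\cap W^u_c(x)$.
\end{definition}

\begin{definition}[Expansiveness and cw-expansiveness]
The restriction of $f$ to a compact invariant set $X$ is \emph{expansive} with constant $c>0$ if $\Gamma_c(x)\cap X=\{x\}$ for all $x\in X$. The map $f$ is \emph{cw-expansive} with constant $c>0$ if every continuum (non-empty compact connected set) $C\subset M$ with $\diam f^n(C)\le c$ for all $n\in\Z$ is a single point.
\end{definition}

\begin{definition}[Hyperbolicity]
The diffeomorphism $f$ is \emph{Axiom A} if its periodic points are dense in $\Omega(f)$ and there are a continuous invariant splitting $T_{\Omega(f)}M=E^s\oplus E^u$, a continuous norm $|\cdot|$ on this bundle (an \emph{adapted norm}) and $\lambda\in(0,1)$ such that
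\[
|Df(w)|\le\lambda|w|\ \text{ for }w\in E^s,\qquad |Df^{-1}(w)|\le\lambda|w|\ \text{ for }w\in E^u.
\]
It is of \emph{saddle type} if $E^s$ and $E^u$ are everywhere one-dimensional or, equivalently, if it has neither sinks nor sources. It is \emph{hyperbolic} if it is Axiom A and its basic sets form no cycle.
\end{definition}

The next two theorems are standard. Proofs can be found in \cite[Chapters 6--9]{Sh}.

\begin{theorem}[Stable manifolds]\label{thm:stable}
Let $f$ be Axiom A of saddle type.
\begin{enumerate}
\item The restriction $f|_{\Omega(f)}$ is expansive.
\item Every point of $M$ belongs to $W^s(p)$ for some $p\in\Omega(f)$.
\item For $p\in\Omega(f)$, the set $W^s(p)$ is the image of an injective $C^1$ curve $\alpha\colon\R\to M$ of unit speed, with $\alpha(0)=p$ and $\alpha'(0)\in E^s_p$. Moreover, $\|Df^n(\alpha'(t))\|\to0$ as $n\to+\infty$, uniformly for $t$ in bounded sets.
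\end{enumerate}
The same holds for unstable sets, with $f^{-1}$ in place of $f$.
\end{theorem}

In (3) the curve is defined on all of $\R$ because $f^{-n}$ stretches both halves of the local stable arc of $f^n(p)$ exponentially.

\begin{theorem}[$\Omega$-stability, Smale \cite{Sm}]\label{thm:omega}
Let $f$ be hyperbolic of saddle type and let $\delta>0$. Every $g$ sufficiently $C^1$-close to $f$ is hyperbolic of saddle type, and there is a homeomorphism $h\colon\Omega(f)\to\Omega(g)$ with $h\circ f=g\circ h$ and $d(h(x),x)\le\delta$ for all $x\in\Omega(f)$.
\end{theorem}

The following lemma is proved by running Perron's construction of stable manifolds \cite{Pe} over the complex numbers.

\begin{lemma}\label{lem:leaves}
If $f$ is also analytic, then the curves of Theorem \ref{thm:stable}(3) are analytic.
\end{lemma}

\begin{proof}
For $q\in\Omega(f)$ choose $e^s_q\in E^s_q$ and $e^u_q\in E^u_q$ of adapted norm one, and consider the analytic chart $\varphi_q(u,v)=\exp_q(ue^s_q+ve^u_q)$. For $z=(u,v)$ near $0$,
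\[
\varphi_{f(q)}^{-1}\circ f\circ\varphi_q(z)=\big(a_qu+A_q(z),\ b_qv+B_q(z)\big),
\]
where $|a_q|\le\lambda$, $|b_q^{-1}|\le\lambda$, and $A_q,B_q$ vanish at $0$ together with their first derivatives. This expression is jointly analytic in $z$ and in the bases chosen at $q$ and $f(q)$, and these bases range over a compact set. Hence all the $A_q,B_q$ extend holomorphically, with a common bound, to a common neighborhood of $0\in\C^2$. Put $\eta=(1-\lambda)/2$ and give $\C^2$ the maximum norm. By Cauchy's estimates, for small $\rho>0$ they are all $\eta$-Lipschitz on the bidisk $\Delta=\{|u|\le\rho,\ |v|\le\rho\}$. Fix such a $\rho$ for which every $\varphi_q$ embeds $[-\rho,\rho]^2$, and then $\eps>0$ such that every $\varphi_q((-\rho,\rho)^2)$ contains the closed $\eps$-ball around $q$.

We claim that $W^s_\eps(q)$ lies in an embedded analytic curve. Write the index $n$ in place of $f^n(q)$. For $t\in\C$ with $|t|<\rho$, let $T_t$ send a sequence $z_n=(u_n,v_n)\in\Delta$, $n\ge0$, to the sequence
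\[
\tilde u_0=t,\qquad \tilde u_{n+1}=a_nu_n+A_n(z_n),\qquad \tilde v_n=b_n^{-1}\big(v_{n+1}-B_n(z_n)\big).
\]
Since $\lambda(1+\eta)\le\lambda+\eta<1$, the map $T_t$ preserves the space of sequences in $\Delta$ and contracts the supremum distance by the factor $\lambda+\eta$. Its unique fixed point $(u_n(t),v_n(t))_{n\ge0}$ is the limit of $T_t^k(0)$ as $k\to\infty$, uniformly in $t$. The coordinates of $T_t^k(0)$ are holomorphic in $t$ and real for real $t$, so the same is true of $v_0(t)$. If $y=\varphi_q(t,v)\in W^s_\eps(q)$, then the sequence $z_n=\varphi_n^{-1}(f^n(y))$ is fixed by $T_t$, and therefore $v=v_0(t)$. Thus $W^s_\eps(q)$ lies in the curve $\{\varphi_q(t,v_0(t)):-\rho<t<\rho\}$, as claimed.

Now let $\alpha$ parametrize $W^s(p)$ and let $L>0$. The length of $f^n(\alpha([-L,L]))$ tends to $0$, so this arc lies in $W^s_\eps(f^n(p))$ for large $n$. As $f^{-n}$ is analytic, $\alpha([-L,L])$ lies in an embedded analytic curve. The arc length parametrizations of such a curve are analytic, so $\alpha$ is analytic on $(-L,L)$. For unstable curves, apply this to $f^{-1}$.
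\end{proof}

\begin{lemma}\label{lem:countable}
If $f$ is analytic and Axiom A of saddle type, then $W^s(x)\cap W^u(x)$ is countable for every $x\in M$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:stable}, $W^s(x)=W^s(p)$ and $W^u(x)=W^u(q)$ for some $p,q\in\Omega(f)$. Let $\alpha$ and $\beta$ be their unit speed parametrizations, which are analytic by Lemma \ref{lem:leaves}. It suffices to show that the set $\{(s,t)\in\R^2:\alpha(s)=\beta(t)\}$ is discrete.

Suppose that one of its points $(s_0,t_0)$ is the limit of other points $(s_k,t_k)$ of the set. Since $\beta$ is injective, $s_k\ne s_0$. Take an analytic chart in which $\beta(t)=(t,0)$ for $t$ near $t_0$, and write $\alpha(s)=(a(s),b(s))$ for $s$ near $s_0$. The analytic function $b$ vanishes at $s_k$ for all large $k$, so it vanishes identically near $s_0$. There we have $\alpha(s)=\beta(a(s))$, and $|a'|=1$ because both curves have unit speed. Hence, for one choice of sign,
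\[
\alpha(s)=\beta\big(t_0\pm(s-s_0)\big)
\]
for $s$ near $s_0$. Both sides are analytic maps $\R\to\R^N$, so the equality holds for all $s\in\R$. In particular the unit vector $w=\alpha'(0)\in E^s_p$ is tangent to $\beta$, and so $\|Df^{-n}(w)\|\to0$ as $n\to+\infty$. This is absurd, because $|Df^{-n}(w)|\ge\lambda^{-n}|w|$ and the two norms are equivalent over $\Omega(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $c$ be an expansivity constant of $f|_{\Omega(f)}$. A well-known argument (compare \cite{Ma79}) gives $W^s_c(x)\subset W^s(x)$ for all $x\in M$. Indeed, let $y\in W^s_c(x)$ and let $(x',y')$ be any accumulation point of $(f^n(x),f^n(y))$ as $n\to+\infty$. Then $x',y'\in\Omega(f)$ and $y'\in\Gamma_c(x')$, so $x'=y'$. This shows that $y\in W^s(x)$. Likewise $W^u_c(x)\subset W^u(x)$.

By Lemma \ref{lem:countable}, every $\Gamma_c(x)$ is therefore countable. A continuum $C$ with $\diam f^n(C)\le c$ for all $n\in\Z$ is contained in $\Gamma_c(x)$ for any $x\in C$, and a countable continuum is a single point.
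\end{proof}

\section{Generic cw-expansiveness}

We recall the example on the bitorus, prove that cw-expansiveness is generic near every hyperbolic diffeomorphism of saddle type, and conclude with the proof of Theorem \ref{thm:main}.

\subsection{The example on the bitorus}\label{sec:example}
The diffeomorphism $f_0$ below is that of \cite{APV}, see also \cite[Section 5]{Ar}. A gluing of this kind already appears in the work of Robinson and Williams \cite{RW}.

Start with a smooth derived-from-Anosov diffeomorphism $f_1$ of $\T^2$ that reads $x\mapsto2x$ in a chart around its source $o$. Iteration extends this chart to an identification of the basin of $o$ with $\R^2$. The complement of the basin is a transitive hyperbolic attractor $\Lambda$ with dense periodic points and with $\dim E^s=\dim E^u=1$. Glue two copies of $\T^2\setminus\{o\}$ along $\R^2\setminus\{0\}$ by the inversion $\iota(x)=x/\|x\|^2$. The result is a connected sum of two tori, that is, the bitorus. Since $\iota(2x)=\iota(x)/2$, the map $f_1$ on the first copy and the map $f_1^{-1}$ on the second define a diffeomorphism $f_0$.

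The two copies of $\Lambda$ are an attractor and a repeller of $f_0$, and every other point is wandering and travels from the repeller to the attractor. Thus \emph{$f_0$ is hyperbolic of saddle type and $\Omega(f_0)$ is disconnected}. We use nothing else about $f_0$.

\subsection{Cw-expansive diffeomorphisms}
Let $M$ be again any closed analytic surface in $\R^N$. For $c>0$ and $k\ge1$, let $F_k(c)$ be the set of those $g\in\diff^1(M)$ for which no continuum $C$ satisfies
\begin{equation}\label{eq:bad}
\diam C\ge1/k\qquad\text{and}\qquad\diam g^n(C)\le c\ \text{ for all }n\in\Z.
\end{equation}
Then $\bigcap_kF_k(c)$ is the set of diffeomorphisms that are cw-expansive with constant $c$. These sets are a variant of those in \cite{ACC}, and they are open for the same reason.

\begin{lemma}\label{lem:open}
Each $F_k(c)$ is open in $\diff^1(M)$.
\end{lemma}

\begin{proof}
Let $g_j\to g$, and let $C_j$ be a continuum satisfying \eqref{eq:bad} for $g_j$. The continua of $M$ form a compact space in the Hausdorff metric, so we may assume that $C_j$ converges to a continuum $C$. For each $n\in\Z$ we have $g_j^n\to g^n$ uniformly, hence $g_j^n(C_j)\to g^n(C)$. The diameter is continuous, so $C$ satisfies \eqref{eq:bad} for $g$.
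\end{proof}

\subsection{Local density of cw-expansiveness}
The next fact is classical.

\begin{lemma}\label{lem:dense}
Analytic diffeomorphisms are dense in $\diff^1(M)$.
\end{lemma}

\begin{proof}
The nearest point projection $\pi$ from a tubular neighborhood of $M$ onto $M$ is analytic, by the analytic inverse function theorem. Extend a given $g\in\diff^1(M)$ to a $C^1$ map $\R^N\to\R^N$. By the Weierstrass theorem, this extension is the $C^1$ limit of polynomial maps $P_j$ on a ball containing $M$. For large $j$ the maps $\pi\circ P_j|_M$ are defined and analytic, and they converge to $g$ in the $C^1$ topology. They are eventually diffeomorphisms, since this is a $C^1$-open condition.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $f$ be hyperbolic of saddle type. There are $c>0$ and an open neighborhood $\SU\subset\diff^1(M)$ of $f$ such that $\SR=\SU\cap\bigcap_kF_k(c)$ is residual in $\SU$, and $\Omega(g)$ is homeomorphic to $\Omega(f)$ for all $g\in\SU$.
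\end{proposition}

\begin{proof}
Let $3c$ be an expansivity constant of $f|_{\Omega(f)}$, and let $\SU$ be an open neighborhood of $f$ on which Theorem \ref{thm:omega} holds with $\delta=c$. Take $g\in\SU$ and its conjugacy $h\colon\Omega(f)\to\Omega(g)$. If the $g$-orbits of $h(x)$ and $h(y)$ stay within distance $c$, then the $f$-orbits of $x$ and $y$ stay within distance $3c$, so $x=y$. Hence $c$ is an expansivity constant of $g|_{\Omega(g)}$.

By Theorem \ref{thm:analytic}, every analytic $g\in\SU$ belongs to $\SR$. So each set $\SU\cap F_k(c)$ is dense in $\SU$ by Lemma \ref{lem:dense}, and it is open by Lemma \ref{lem:open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:generic} to the diffeomorphism $f_0$ of \S\ref{sec:example}. The elements of the residual set $\SR\subset\SU$ are cw-expansive with constant $c$. An expansive homeomorphism of the bitorus is conjugate to a pseudo-Anosov map \cite{Hi,Le}, and the non-wandering set of such a map is the whole surface \cite[Chapter 14]{FM}. For $g\in\SU$, however, $\Omega(g)$ is homeomorphic to $\Omega(f_0)$ and is thus disconnected. So no element of $\SU$ is expansive.
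\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:dense} works in the $C^r$ topology, so Theorem \ref{thm:main} holds in $\diff^r(M)$ for every $1\le r\le\infty$.
\end{remark}

\begin{remark}
Proposition \ref{prop:generic} also shows that a $C^1$-generic diffeomorphism of any closed surface is cw-expansive if and only if it has neither sinks nor sources. Indeed, countably many of its neighborhoods $\SU$ cover the hyperbolic diffeomorphisms of saddle type, and a $C^1$-generic surface diffeomorphism without sinks or sources is hyperbolic \cite[Corollary II]{Ma82}. Conversely, a cw-expansive surface homeomorphism and its inverse have no Lyapunov stable points \cite[Theorem 1.6]{Ka2}.
\end{remark}

\end{document}
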